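\documentclass[twoside,a4paper,11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\PS}{\overline{P_S}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\pa}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\De}{\mathbin{\Delta}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cur}[1]{[\![#1]\!]}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Contractible perimeter of sets in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{contractible} perimeter of a set in $\R^3$ is the least limit of areas of embedded spheres whose interiors converge to the set. We prove that it exceeds the classical perimeter by at most a universal multiple of the isoperimetric deficit. In particular, a closed surface of any genus is a limit of embedded spheres whose area is at most a constant times its own. We also prove that the contractible perimeter is continuous under strict convergence. All these statements fail in the plane. As an application, every integral $2$-cycle in $\R^3$ is a limit of sums of spheres of bounded total area, and we construct one in $\R^4$ which is not.
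\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The topology of a shape is often part of the data of a variational problem. A vesicle keeps its genus while it lowers its bending energy \cite{Seifert}, a soap film may be required to be a disc, and a charged drop may be forbidden to split. Weak limits do not preserve such constraints. They leave instead an additional term in the relaxed energy, typically the area of collapsed sheets counted twice, as in \cite{KMS}. This paper is about how large that term can be.

For planar sets the term was computed by Dayrens, Masnou, Novaga and Pozzetta \cite{DMNP}. Let $E\subset\R^2$ be a bounded set of finite perimeter whose topological and essential boundaries agree up to an $\cH^1$-null set. They proved that the relaxation of the perimeter among simply connected sets takes on $E$ the value
\begin{equation}\label{eq:planar}
P(E)+2St(E)+2St_c(E),
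\end{equation}
where $St(E)$ and $St_c(E)$ are the Steiner lengths needed to connect $E$ and its complement. They left open the case of higher dimension, with contractible sets in place of simply connected ones.

In $\R^3$ connectedness costs nothing, since components can be joined by thin tubes \cite{DNWW}. A handle does have a cost, because it must be cut or filled by a film. A set of finite perimeter may have infinitely many handles, knotted and linked with each other at all scales, so it is not clear even that the total cost is finite.

For a set $E\subset\R^3$ of finite measure we put
\[
P_S(E)=\begin{cases}P(E)&\text{if $E$ is a bounded contractible open set with smooth boundary,}\\ +\infty&\text{otherwise,}\end{cases}
\]
and we define the \emph{contractible perimeter}
\[
\PS(E)=\inf\Big\{\liminf_{k\to\infty}P_S(E_k)\ :\ E_k\to E\text{ in }L^1\Big\}.
\]
The sets on which $P_S$ is finite are exactly the interiors of smooth embedded spheres. We denote the isoperimetric deficit by
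\[
\cD(E)=P(E)-(36\pi|E|^2)^{1/3}.
\]
Our main result is that the deficit pays for all the topology of a set.

\begin{thm}\label{thmA}
There is a universal constant $C_0$ such that every set $E\subset\R^3$ of finite measure and finite perimeter satisfies
\begin{equation}\label{eq:main}
P(E)\le\PS(E)\le P(E)+C_0\,\cD(E).
\end{equation}
In particular $\PS(E)\le(1+C_0)P(E)$.
\end{thm}

No assumption is made on the regularity or on the topology of $E$. Thus $\PS$ is finite exactly where $P$ is, and every closed surface is a limit of embedded spheres of comparable area, with a constant independent of its genus. One can also read \eqref{eq:main} as a quantitative isoperimetric inequality with a topological remainder. The linear dependence on the deficit is optimal (Proposition \ref{prop:opt}).

Our second result reduces the computation of $\PS$ to smooth sets.

\begin{thm}\label{thmB}
If $E_k\to E$ in $L^1(\R^3)$ and $P(E_k)\to P(E)<+\infty$, then $\PS(E_k)\to\PS(E)$.
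\end{thm}

Both theorems are false in the plane. For the union of the unit disc and a disc of radius $t$ at distance $d$ from it, the Steiner term in \eqref{eq:planar} equals $2d$, however small $t$ is.

They also have no counterpart for surfaces of codimension two. Call \emph{spherical cycle} a finite sum $\sum_i u_{i\#}\cur{S^2}$ with $u_i:S^2\to\R^n$ smooth. Its \emph{area} is the sum of the areas of the maps $u_i$, counted with multiplicity. For an integral $2$-cycle $T$, let $\bS(T)$ be the infimum of the lower limits of the areas of spherical cycles converging to $T$ as currents.

\begin{thm}\label{thmC}
i) Every compactly supported integral $2$-cycle $T$ in $\R^3$ satisfies $\bS(T)\le(1+C_0)\M(T)$.\\
ii) There is a compactly supported integral $2$-cycle $T$ in $\R^4$ with $\bS(T)=+\infty$.
\end{thm}

To our knowledge, the closest earlier work is that of Young \cite{Young}. He writes a cellular cycle modulo $\nu$ as a sum of cycles carried by uniformly rectifiable sets of comparable total measure, and deduces that it lifts to an integral cycle of comparable mass. As in our problem, treating the dyadic scales one at a time loses a factor equal to their number. His theorem concerns orientability. It does not control the genus of the pieces, which moreover may cross, and its bound is in terms of the whole area. The deficit is known to control the $L^1$ distance from a ball \cite{FMP} and the oscillation of the normal \cite{FJ}. Both of these quantities can be small for sets with arbitrarily many handles.

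The proof of Theorem \ref{thmA} is variational. We first show that $\PS$ is subadditive under symmetric differences, by the disc exchange of Dehn \cite{Dehn} (see also \cite{MY}). We then replace $E$ by a minimizer $F$ of a regularization of
\[
F\mapsto P(F)+\ep\,\PS(E\De F)+\Lambda|E\De F|,
\]
in the spirit of the selection principle of Cicalese and Leonardi \cite{CL}. At first sight $F$ has no uniform regularity, because the second term is the very quantity we cannot bound. However, if $F$ is flat below a scale $r$, then it has no handles there, and the second term is under control at scales comparable to $r$. So $F$ almost minimizes the perimeter at those scales, and Bernstein's theorem makes it flat below $2r$. The idea of working at the first scale where minimality fails also appears in \cite{Young}.

The constant $C_0$ comes from a compactness argument and is not explicit. We do not give an exact formula for $\PS$ analogous to \eqref{eq:planar}.

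Section 2 collects the classical results we need, and Section 3 the elementary properties of $\PS$. Theorem \ref{thmA} is proved in Section 4 and Theorem \ref{thmB} in Section 5. Section 6 contains the application to integral cycles.

\section{Notation and preliminary results}

\subsection{Notation}
We refer to \cite{AFP,Maggi} for sets of finite perimeter and to \cite{Federer} for currents.
\begin{itemize}
\item $B_r(x)$ is the open ball of center $x$ and radius $r$, and $B_r=B_r(0)$.
\item $|E|$ is the Lebesgue measure of $E$, and $\pa^*E$ is its essential boundary.
\item $P(E;U)$ is the perimeter of $E$ in $U$, and $\M(T)$ is the mass of a current $T$.
\item A \emph{$C^1$ set} is a bounded open set which is locally the subgraph of a $C^1$ function near its boundary. \emph{Smooth sets} are defined likewise. The empty set is allowed.
\item A \emph{spherical set} is a $C^1$ set all of whose boundary components are homeomorphic to $S^2$.
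\item $C$ and $c$ are positive constants which may change from line to line.
\end{itemize}

We use freely the following facts. Intersection with a convex set does not increase the perimeter of a set of finite measure. A bounded set of finite perimeter is an $L^1$ limit of polyhedra with converging perimeters. A $C^1$ set is mapped onto smooth sets by $C^1$ diffeomorphisms arbitrarily $C^1$-close to the identity. Finally,
\begin{equation}\label{eq:symdiff}
P(X\De Y)=P(X)+P(Y)-2\cH^2(\pa^*X\cap\pa^*Y).
\end{equation}

\subsection{Minimizers of the perimeter}

\begin{thm}[{\cite[Part III]{Maggi}}]\label{thm:reg}
i) Let $F\subset\R^3$ be a bounded set of finite perimeter. If there is $\Lambda\ge0$ such that $P(F)\le P(G)+\Lambda|F\De G|$ for all bounded $G$, then $F$ is equivalent to a $C^1$ set.\\
ii) A set of locally finite perimeter in $\R^3$ which minimizes the perimeter under compactly supported perturbations is equivalent to $\emptyset$, to $\R^3$ or to a half-space.
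\end{thm}

\begin{thm}[\cite{FMP}]\label{thm:fmp}
If $E\subset\R^3$ and $|E|=|B_1|$, then $|E\De B_1(x)|^2\le C\,\cD(E)$ for some $x\in\R^3$.
\end{thm}

\subsection{Flat sets}

We need Reifenberg's topological disc theorem in the following form.

\begin{thm}[\cite{Reif}, see {\cite[Theorem 1.1]{DT}}]\label{thm:reif}
There is $\delta_1>0$ with the following property. Let $\Sigma\subset\R^3$ be closed and let $r>0$. Suppose that for all $x\in\Sigma$ and $0<s\le r$ there is a plane $\Pi\ni x$ such that $\dist(\cdot,\Pi)\le\delta_1s$ on $\Sigma\cap B_s(x)$ and $\dist(\cdot,\Sigma)\le\delta_1s$ on $\Pi\cap B_s(x)$. Then for all $x\in\Sigma$ and $0<s\le r/20$ there is a closed topological disc $D$ with
\begin{equation}\label{eq:disc}
\Sigma\cap B_s(x)\subset D\subset\Sigma\cap B_{2s}(x).
\end{equation}
\end{thm}

We fix $\delta_0=\min\{\delta_1/4,1/10\}$.

\begin{defn}
A $C^1$ set $F$ is \emph{flat at $x\in\pa F$ at scale $s$} if $P(F;B_s(x))\le4s^2$ and, for some unit vector $\nu$,
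\[
\{y\in B_s(x):(y-x)\cdot\nu<-\delta_0s\}\subset F,\qquad
\{y\in B_s(x):(y-x)\cdot\nu>\delta_0s\}\subset\R^3\sm F.
\]
It is \emph{flat below $r$} if this holds for all $x\in\pa F$ and all $0<s\le r$.
\end{defn}

Every $C^1$ set is flat below some $r>0$. Being bounded, it is flat at all scales only if it is empty.

\begin{lemma}\label{lem:flat}
Let $F$ be flat below $r$ and let $x\in\pa F$. Then
\begin{equation}\label{eq:density}
|F\cap B_s(x)|\ge s^3\quad\text{and}\quad|B_s(x)\sm F|\ge s^3\qquad\text{for }0<s\le r,
\end{equation}
and for $0<s\le r/20$ there is a disc as in \eqref{eq:disc} with $\Sigma=\pa F$.
\end{lemma}

\begin{proof}
Each of the two caps in the definition has volume at least $s^3$. Neither of them meets $\pa F$, so $\pa F\cap B_s(x)$ lies within $\delta_0s$ of the plane $\Pi=x+\nu^\perp$. Given $y\in\Pi\cap B_s(x)$, let $y'=x+(1-2\delta_0)(y-x)$. The points $y'\pm2\delta_0s\nu$ lie in different caps, so $\dist(y,\pa F)\le4\delta_0s$. Hence Theorem \ref{thm:reif} applies.
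\end{proof}

\section{Equivalence of the relaxations and first properties}

By construction $\PS$ is lower semicontinuous in $L^1$, and $\PS\ge P$. Equality holds for bounded convex sets, by approximation with smooth convex sets.

For a connected smooth set in $\R^3$, the total genus of the boundary is the first Betti number, and the number of boundary components is one more than the second Betti number. Therefore a simply connected smooth set is spherical, and a contractible one is bounded by a single sphere. Conversely, a smooth sphere bounds a ball by Alexander's theorem. The next lemma thus shows that balls, simply connected smooth sets and spherical sets all lead to the same relaxation.

\begin{lemma}\label{lem:tube}
If $X$ is a spherical set, then $\PS(X)=P(X)$.
\end{lemma}

\begin{proof}
The empty set is a limit of small balls. In the other cases we may assume that $X$ is smooth. If $\pa X$ is disconnected, two of its components are joined by a smooth arc whose interior misses $\pa X$. Add to $X$, or remove from it, a thin tube around the arc, and round the corners. The two spheres are replaced by their connected sum, with arbitrarily small changes of area and volume. After finitely many steps one sphere is left.
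\end{proof}

\begin{lemma}\label{lem:sub}
For all sets $X,Y$ of finite measure, $\PS(X\De Y)\le\PS(X)+\PS(Y)$.
\end{lemma}

\begin{proof}
By lower semicontinuity we may assume that $X$ and $Y$ are bounded by smooth spheres. After a small translation these meet transversally, along disjoint circles $c_1,\dots,c_N$. Cut both spheres along the circles. Four sheets arrive at each $c_i$, and they belong alternately to $\pa X$ and $\pa Y$. They can be glued in pairs in three ways: one \emph{crossing} pairing, which joins opposite sheets, and two \emph{non-crossing} ones. A choice of pairing at each circle defines an abstract closed surface. If all pairings are crossing, this surface consists of two spheres.

Suppose that the abstract surface is a union of spheres and that the pairing at $c_i$ is crossing. Then $c_i$ corresponds to two disjoint simple closed curves on it. Whether or not they lie on the same sphere, these curves bound disjoint closed discs. Remove the two discs and glue each one in the place of the other. The new abstract surface is homeomorphic to the old one. Its pairing at $c_i$ is non-crossing, and the other pairings have not changed.

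After $N$ steps all pairings are non-crossing. In a thin tubular neighborhood of $c_i$, the set $\pa X\cup\pa Y$ is the product of $c_i$ with a cross. Replace the cross by two disjoint arcs according to the pairing. We obtain a disjoint union of smooth embedded spheres, with area arbitrarily close to $P(X)+P(Y)$. It bounds a set which agrees with $X\De Y$ outside the tubular neighborhoods. We conclude by Lemma \ref{lem:tube} and lower semicontinuity.
\end{proof}

In particular $\PS$ is finite on bounded polyhedra, since they are finite disjoint unions of convex sets.

\begin{lemma}\label{lem:cut}
Let $X$ have finite measure.\\
i) If $K$ is convex, then $\PS(X\cap K)\le\PS(X)$.\\
ii) If $\phi-\mathrm{id}$ is compactly supported and $\lambda$-Lipschitz with $\lambda<1$, then $\PS(\phi(X))\le(1+\lambda)^2\PS(X)$.
\end{lemma}

\begin{proof}
i) By iteration and lower semicontinuity it suffices to consider $K=\{x_3<0\}$ and $X$ smooth and contractible. Let $f_k$ be smooth diffeomorphisms of $\R$ with $0<f_k'\le1$ and $f_k(t)=t$ for $t\le0$, converging locally uniformly to $\min\{t,0\}$. The images of $X$ under the $1$-Lipschitz diffeomorphisms $x\mapsto(x_1,x_2,f_k(x_3))$ are contractible, have perimeter at most $P(X)$, and converge to $X\cap K$ in $L^1$.

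ii) If $\phi$ is smooth, it is a $(1+\lambda)$-Lipschitz diffeomorphism and the claim follows from the definition. In general the mollifications of $\phi$ are uniformly bi-Lipschitz and converge uniformly. Hence the images of $X$ converge in $L^1$, and we use lower semicontinuity.
\end{proof}

The last lemma of this section is the link between flatness and $\PS$.

\begin{lemma}\label{lem:cap}
If $F$ is flat below $r$ and $Q$ is an open cube of side $r/120$, then $\PS(F\cap Q)\le r^2$.
\end{lemma}

\begin{proof}
If $Q$ misses $\pa F$, then $F\cap Q$ is $Q$ or is empty, and the bound holds. Otherwise let $s=r/60$ and assume that $0\in Q\cap\pa F$. Then $Q\subset B_s$, and by Lemma \ref{lem:cut} it is enough to bound $\PS(F\cap B_s)$.

By Lemma \ref{lem:flat}, $\pa F\cap B_{3s}$ lies in a topological disc, and its area is at most $36s^2$. By smoothing and lower semicontinuity, we may assume that $F$ is smooth and that $\pa F\cap B_{2s}$ lies in a topological disc and has area at most $37s^2$. Sard's theorem and the coarea formula give $t\in(s,2s)$ such that $\pa F$ meets $\pa B_t$ transversally, along finitely many circles of total length at most $37s$. Every component of $\Sigma=\pa F\cap\overline{B_t}$ has genus zero.

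Each of these circles $c$ bounds a disc $D_c\subset\pa B_t$ of area at most $2\pi t^2$. The isoperimetric inequality on the sphere gives $\cH^2(D_c)\le t\,\cH^1(c)$. Two such discs cannot cover $\pa B_t$, so they are nested or disjoint. Choose small heights $h_c>0$, strictly increasing with respect to the inclusion of the discs. Attach to $\Sigma$ along $c$ the radial collar between the radii $t$ and $t+h_c$, and close it with the radial image of $D_c$ on $\pa B_{t+h_c}$.

The caps are disjoint. After rounding the corners we obtain the boundary of a spherical set $X$, with
\[
P(X)\le37s^2+2s\cdot37s+s^2=112s^2
\]
if the heights are small. The boundaries of $X$ and $F$ agree in $B_s$, so $F\cap B_s$ is equivalent to $X\cap B_s$ or to $(X\cap B_s)\De B_s$. Lemmas \ref{lem:tube}--\ref{lem:cut} give $\PS(F\cap B_s)\le112s^2+4\pi s^2\le r^2$.
\end{proof}

\section{The isoperimetric bound}

For $\rho>0$ we regularize $\PS$ by setting
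\[
P_\rho(X)=\inf\big\{\PS(Y)+\rho^{-1}|X\De Y|\ :\ |Y|<+\infty\big\}.
\]
By the results of Section 3, for all sets $X,X'$ of finite measure and all convex $K$ we have
\begin{equation}\label{eq:Prho}
\begin{gathered}
P_\rho(X)\le\min\{\PS(X),\rho^{-1}|X|\},\qquad P_\rho(X\cap K)\le P_\rho(X),\\
P_\rho(X\De X')\le P_\rho(X)+P_\rho(X').
\end{gathered}
\end{equation}
In particular $P_\rho$ is continuous in $L^1$. Since $\PS$ is lower semicontinuous, $P_\rho(X)\to\PS(X)$ as $\rho\to0$.

\begin{defn}
A $C^1$ set $F$ is \emph{$(\ep,\Lambda)$-minimal} if, for every bounded measurable set $G$,
\begin{equation}\label{eq:minimal}
P(F)\le P(G)+\ep\,\PS(F\De G)+\Lambda|F\De G|.
\end{equation}
\end{defn}

Theorem \ref{thmA} rests on three propositions, whose proofs are postponed to the subsections below.

\begin{prop}\label{prop:select}
Let $E$ be a bounded set of finite perimeter, and let $\ep,\rho>0$ and $\Lambda\ge0$. There is an $(\ep,\Lambda)$-minimal set $F$ such that
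\begin{equation}\label{eq:select}
P(F)+\ep P_\rho(E\De F)+\Lambda|E\De F|\le P(E).
\end{equation}
\end{prop}

\begin{prop}\label{prop:flat}
There is a universal $\ep\in(0,1)$ such that every $(\ep,\Lambda)$-minimal set with $\Lambda>0$ is flat below $\ep/\Lambda$, and every $(\ep,0)$-minimal set is empty.
\end{prop}

\begin{prop}\label{prop:sphere}
Let $0<r<1$. If $F$ is flat below $r$ and $|F\De B_1|<(r/200)^3$, then $F$ is spherical.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thmA}]
The sets $E\cap B_k$ converge to $E$ and have perimeter at most $P(E)$. By lower semicontinuity we may therefore assume that $E$ is bounded. The case $|E|=0$ is trivial, so by scaling we assume $|E|=|B_1|$. Then $\cD(E)=P(E)-4\pi$. Let $\ep$ be given by Proposition \ref{prop:flat}.

Apply Proposition \ref{prop:select} with $\Lambda=0$. The set $F$ is empty, hence $\ep P_\rho(E)\le P(E)$. Letting $\rho\to0$, we get
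\begin{equation}\label{eq:linear}
\PS(E)\le\ep^{-1}P(E).
\end{equation}
Let $d_0>0$ be a universal constant to be chosen. If $\cD(E)\ge d_0$, then $P(E)\le(1+4\pi/d_0)\cD(E)$, and \eqref{eq:main} follows from \eqref{eq:linear}.

If $\cD(E)<d_0$, apply Proposition \ref{prop:select} with $\Lambda=4$. The isoperimetric inequality gives
\[
P(F)\ge4\pi\Big(\frac{|F|}{|B_1|}\Big)^{2/3}\ge4\pi\Big(1-\frac{|E\De F|}{|B_1|}\Big)=4\pi-3|E\De F|.
\]
Together with \eqref{eq:select}, this yields
\[
\ep P_\rho(E\De F)+|E\De F|\le\cD(E).
\]
By Theorem \ref{thm:fmp}, after a translation we have $|F\De B_1|\le d_0+C\sqrt{d_0}$. The set $F$ is flat below $\ep/4$. So it is spherical by Proposition \ref{prop:sphere} if $d_0$ is small enough, independently of $\rho$. By Lemma \ref{lem:tube}, $P_\rho(F)\le P(F)\le P(E)$, and therefore
\[
P_\rho(E)\le P_\rho(F)+P_\rho(E\De F)\le P(E)+\ep^{-1}\cD(E).
\]
We conclude by letting $\rho\to0$.
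\end{proof}

\subsection{Selection of a minimal set}

\begin{proof}[Proof of Proposition \ref{prop:select}]
Let $J(F)$ be the left-hand side of \eqref{eq:select}, and let $K$ be a ball containing $E$. By compactness in $BV$ and the continuity of $P_\rho$, the functional $J$ has a minimizer $F$ among the subsets of $K$. For every $G$ of finite measure we have $E\De(G\cap K)=(E\De G)\cap K$, so $J(G\cap K)\le J(G)$ by \eqref{eq:Prho}. Thus $F$ minimizes $J$ among all sets of finite measure.

Comparison with $E$ gives \eqref{eq:select}. Comparison with $G$ and subadditivity give
\[
P(F)\le P(G)+\ep P_\rho(F\De G)+\Lambda|F\De G|.
\]
Since $P_\rho(X)\le|X|/\rho$, Theorem \ref{thm:reg} shows that $F$ is equivalent to a $C^1$ set. Since $P_\rho\le\PS$, this set is $(\ep,\Lambda)$-minimal.
\end{proof}

\subsection{Propagation of flatness}

The regularity just obtained degenerates as $\rho\to0$. It serves only to start an induction on the scale.

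\begin{proof}[Proof of Proposition \ref{prop:flat}]
We claim that there is $\ep\in(0,1)$ such that every $(\ep,\ep)$-minimal set which is flat below $1$ is flat below $2$. By scaling, an $(\ep,\Lambda)$-minimal set which is flat below $r$ is then flat below $2r$, as long as $\Lambda r\le\ep$. Since a $C^1$ set is flat below some positive scale, the proposition follows by iteration.

Suppose that the claim is false. Then there are $\ep_j\to0$ and $(\ep_j,\ep_j)$-minimal sets $F_j$ which are flat below $1$, but are not flat at $0\in\pa F_j$ at some scale $s_j\in(1,2]$. Flatness below $1$ bounds their perimeters locally uniformly. Passing to a subsequence, we may assume that $s_j\to s$ and that, for some set $F_\infty$ of locally finite perimeter,
\begin{equation}\label{eq:fast}
\sum_j|(F_j\De F_\infty)\cap B_j|<+\infty.
\end{equation}

\emph{Step 1: a bound on $\PS$.} Cover $B_R$, up to a null set, by disjoint cubes of side $1/120$. Lemmas \ref{lem:sub}--\ref{lem:cap} give a constant $C(R)$, independent of $j$, such that
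\begin{equation}\label{eq:apriori}
\PS(F_j\cap B_R)\le C(R).
\end{equation}

\emph{Step 2: $F_\infty$ minimizes the perimeter.} Let $G$ have locally finite perimeter, with $G\De F_\infty$ compactly contained in $B_{R_0}$. Choose bounded polyhedra $G_k$ such that $\sum_k|G_k\De(G\cap B_{2R_0})|<+\infty$ and $P(G_k)\to P(G\cap B_{2R_0})$. By \eqref{eq:fast} and Fubini's theorem, for almost every $R\in(R_0,2R_0)$ we have
\[
\cH^2\big(\pa B_R\cap(F_j\De F_\infty)\big)\to0,\qquad\cH^2\big(\pa B_R\cap(G_k\De F_\infty)\big)\to0,
\]
and also $P(G_k;B_R)\to P(G;B_R)$.

We test the minimality of $F_j$ with $(G_k\cap B_R)\cup(F_j\sm B_R)$. Its symmetric difference with $F_j$ is $(F_j\cap B_R)\De(G_k\cap B_R)$. By \eqref{eq:apriori} and Lemmas \ref{lem:sub} and \ref{lem:cut}, for almost every such $R$,
\[
P(F_j;B_R)\le P(G_k;B_R)+\cH^2\big(\pa B_R\cap(F_j\De G_k)\big)+\ep_j\big(C(R)+\PS(G_k)+|B_R|\big).
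\]
Recall that $\PS(G_k)$ is finite. Letting first $j\to\infty$ and then $k\to\infty$, we obtain
\begin{equation}\label{eq:limsup}
\limsup_{j\to\infty}P(F_j;B_R)\le P(G;B_R).
\end{equation}
By lower semicontinuity, $F_\infty$ minimizes the perimeter under compactly supported perturbations.

\emph{Step 3: conclusion.} The estimates \eqref{eq:density} at the origin pass to the limit. So Theorem \ref{thm:reg} gives $F_\infty=\{y\cdot\nu<0\}$ for some unit vector $\nu$. Use \eqref{eq:limsup} with $G=F_\infty$, $R_0=s$, and $R>s$ such that $\pi R^2<4s^2$. It follows that $P(F_j;B_{s_j})\le4s_j^2$ for large $j$.

If $y\in\pa F_j\cap B_2$ and $|y\cdot\nu|>\delta_0$, then $B_{\delta_0}(y)$ lies on one side of $\pa F_\infty$, and \eqref{eq:density} gives $|(F_j\De F_\infty)\cap B_3|\ge\delta_0^3$. This is impossible for large $j$. Hence the two caps $\{y\in B_{s_j}:\pm y\cdot\nu>\delta_0s_j\}$ miss $\pa F_j$. They are connected, so by $L^1$ convergence the lower one lies in $F_j$ and the upper one in its complement. Thus $F_j$ is flat at $0$ at scale $s_j$, a contradiction.
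\end{proof}

\subsection{Flat sets close to a ball}

\begin{proof}[Proof of Proposition \ref{prop:sphere}]
Let $t=r/200$, so that $|F\De B_1|<t^3$. By \eqref{eq:density}, every point of $\pa F$ is at distance less than $t$ from $\pa B_1$. The ball satisfies the same density estimates at scale $t$, so every point of $\pa B_1$ is at distance less than $t$ from $\pa F$.

Let $\gamma:\pa\mathbb D\to\pa F$ be a loop, where $\mathbb D$ is the closed unit disc. Its radial projection extends to a continuous map $h:\mathbb D\to\pa B_1$. Triangulate $\mathbb D$ so that $h$ oscillates by less than $t$ on each triangle, and $\gamma$ by less than $t$ on each boundary edge. We extend $\gamma$ to a map $\mathbb D\to\pa F$ as follows.

Send each interior vertex $v$ to a point of $\pa F$ within $t$ of $h(v)$. The images of adjacent vertices are then at distance less than $3t$. By \eqref{eq:disc}, each interior edge can be sent to a path in $\pa F$ which stays within $6t$ of one of its endpoints. The image of the boundary of a triangle now lies in a ball of radius $9t\le r/20$ centered on $\pa F$. By \eqref{eq:disc} again it lies in a disc contained in $\pa F$, so the map extends over the triangle.

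Every component of $\pa F$ is therefore a simply connected closed surface, that is, a sphere.
\end{proof}

\subsection{Optimality}

\begin{prop}\label{prop:opt}
There are smooth sets $E_t$ with $0<\cD(E_t)\to0$ as $t\to0$, and a constant $c>0$, such that $\PS(E_t)\ge P(E_t)+c\,\cD(E_t)$.
\end{prop}

\begin{proof}
Let $d$ be the distance from a horizontal circle of radius $3$ centered at the origin, and let $N=\{d<1\}$. For $0<t<1$ and a point $a$ with $|a|=10$, put $E_t=B_1\cup(a+tN)$. Then $0<\cD(E_t)\le t^2P(N)$.

The set $U_1=\{d<1/2\}$ is fibered by horizontal circles, and $U_2=\{3/2<d<2\}$ by meridian circles. Every fiber of $U_1$ is linked with every fiber of $U_2$. Both fibrations have Lipschitz projections onto two-dimensional bases. Hence there is $c>0$ such that, if $X$ is smooth and $P(X;U_1\cup U_2)\le c$, then at least half of the fibers in each family miss $\pa X$. If moreover $X$ is close enough to $N$ in $L^1(U_1\cup U_2)$, one fiber of $U_1$ lies in $X$ and one fiber of $U_2$ lies outside. Then $X$ is not contractible.

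Let $X_k\to E_t$ be smooth contractible sets, and let $U=a+t(U_1\cup U_2)$. By scaling, $P(X_k;U)\ge ct^2$ for large $k$. By lower semicontinuity, $\liminf_kP(X_k;\R^3\sm\overline U)\ge P(E_t)$. So $\PS(E_t)\ge P(E_t)+ct^2$.
\end{proof}

\section{Approximation}

Theorem \ref{thmA} and Lemma \ref{lem:sub} give, for sets of finite measure and finite perimeter,
\begin{equation}\label{eq:lip}
|\PS(X)-\PS(Y)|\le(1+C_0)P(X\De Y).
\end{equation}
Under strict convergence $P(E_k\De E)$ need not be small. We show that it becomes small after a slight deformation of $E$. The tool is a version of the classical Lipschitz approximation lemma. In it, $Q=(-1,1)^3$ and $H=\{x_3<0\}$, and points are written $(y,t)\in\R^2\times\R$.

\begin{lemma}\label{lem:graph}
For every $\delta>0$ there is $\eta\in(0,\delta)$ with the following property. If $|(X\De H)\cap Q|<\eta$ and $P(X;Q)<4+\eta$, then there is a $\delta$-Lipschitz function $g$ on $(-1,1)^2$ such that $|g|\le\delta^2$ and $(y,g(y))\in\pa^*X$ for all $y$ outside a set of measure at most $\delta$.
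\end{lemma}

\begin{proof}
Let $X_j$ satisfy the hypotheses with $\eta_j\to0$. It suffices to prove the conclusion for large $j$. We have $\liminf_j|D_t\chi_{X_j}|(Q)\ge4$ and
\[
P(X_j;Q)^2\ge|D_y\chi_{X_j}|(Q)^2+|D_t\chi_{X_j}|(Q)^2,
\]
so $|D_y\chi_{X_j}|(Q)\to0$. Hence $u_j(y)=\int_{-1}^1\chi_{X_j}(y,t)\,dt-1$ tends to zero in the $BV$ norm. By the Lipschitz approximation of $BV$ functions \cite[Chapter 5]{AFP}, there are $\delta$-Lipschitz functions $g_j$ with $|\{u_j\ne g_j\}|\le C\|u_j\|_{BV}/\delta$. They tend to zero in measure, hence uniformly.

For almost every $y$, the function $\chi_{X_j}(y,\cdot)$ has a finite number $n_j(y)$ of jumps in $(-1,1)$, all at points of $\pa^*X_j$, and $\int n_j\le4+\eta_j$ \cite[Section 3.11]{AFP}. Outside a set of $y$ of vanishing measure, this function is within $1/2$ of $\chi_{(-1,0)}$ in $L^1(-1,1)$, so that $n_j(y)\ge1$. It follows that $n_j=1$ outside a set of vanishing measure. For the remaining $y$ the section of $X_j$ is $(-1,u_j(y))$, and so $(y,u_j(y))\in\pa^*X_j$.
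\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Only $\limsup_k\PS(E_k)\le\PS(E)$ needs a proof. By Theorem \ref{thmA} we may assume $P(E)>0$. Fix a small $\delta>0$.

By De Giorgi's blow-up theorem and Vitali's covering theorem for $\cH^2$, there are finitely many disjoint closed cubes $Q_i$ with
\[
P(E;\pa Q_i)=0,\qquad\sum_iP(E;Q_i)\ge(1-\delta)P(E),
\]
such that $E$ satisfies the hypotheses of Lemma \ref{lem:graph} after a similarity which maps $Q_i$ onto $\overline Q$. By strict convergence, so does $E_k$ for large $k$.

Let $g$ and $g_k$ be the functions given by the lemma in one of the cubes. Let $\zeta\in C_c^\infty(Q;[0,1])$ equal $1$ on $(-1+\delta,1-\delta)^3$, with $|\nabla\zeta|\le C/\delta$. In the coordinates of that cube, set
\[
\phi_k(y,t)=\big(y,\ t+\zeta(y,t)(g_k(y)-g(y))\big).
\]
Do this in every cube, and let $\phi_k$ be the identity elsewhere. Then $\phi_k-\mathrm{id}$ is $C\delta$-Lipschitz, and $\pa^*\phi_k(E)=\phi_k(\pa^*E)$.

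In each cube, the point $\phi_k(y,g(y))$ equals $(y,g_k(y))$ and belongs to $\pa^*\phi_k(E)\cap\pa^*E_k$ for a set of $y$ of measure at least $4-10\delta$. Summing over the cubes,
\[
\cH^2\big(\pa^*\phi_k(E)\cap\pa^*E_k\big)\ge(1-C\delta)P(E).
\]
Since $P(\phi_k(E))\le(1+C\delta)P(E)$, formula \eqref{eq:symdiff} gives $\limsup_kP(E_k\De\phi_k(E))\le C\delta P(E)$. By \eqref{eq:lip} and Lemma \ref{lem:cut},
\[
\limsup_{k\to\infty}\PS(E_k)\le(1+C\delta)\PS(E)+C\delta P(E),
\]
and we let $\delta\to0$.
\end{proof}

\section{Application: approximation of integral cycles by spheres}

The functional $\bS$ is even and subadditive, and it scales like area under dilations. Weak convergence is metrizable on sets of bounded mass, so $\bS$ is weakly lower semicontinuous.

\begin{proof}[Proof of Theorem \ref{thmC} i)]
There is a compactly supported, integer-valued $f\in BV(\R^3)$ such that
\[
T=\sum_{j\ge1}\big(\pa\cur{\{f\ge j\}}-\pa\cur{\{f\le-j\}}\big).
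\]
By the coarea formula, the perimeters of these level sets add up to $\M(T)$. Apply Theorem \ref{thmA} to each of them, and use subadditivity and lower semicontinuity.
\end{proof}

In $\R^4$ we shall compare cycles having a very large number of sheets with spheres of the same area. We write $\R^4=\R^2\times\C$ and $\omega=dx_1\wedge dx_2$. A compact set $X\subset\R^4$ \emph{contains no graphs} if $|\{x:(x,h(x))\in X\}|=0$ for every Lipschitz map $h:\R^2\to\C$. In that case
\begin{equation}\label{eq:nograph}
R(\chi_X\omega)=0\qquad\text{for every rectifiable $2$-current $R$ of finite mass.}
\end{equation}
Indeed, $R$ is carried by countably many $C^1$ surfaces, and these are locally Lipschitz graphs wherever $\omega$ does not vanish on their tangent planes.

\subsection{Limits of large spheres}

The next lemma is a continuous form of the planar separator theorem \cite{LT}. A bound on the genus plays a similar role in the laminarity theorems of complex dynamics \cite{deT}.

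\begin{lemma}\label{lem:sep}
A spherical cycle of area at most $A$, with $A\ge1$, is a sum of at most $CA$ integral currents $R_i$ such that $\M(R_i)\le1$ and $\sum_i\M(\pa R_i)\le CA$.
\end{lemma}

\begin{proof}
On each sphere, add a small multiple of the round metric to the pull-back of the Euclidean one. The maps become $1$-Lipschitz and the total area is at most $2A$. The spheres of area at most $1$ can be gathered in at most $4A+1$ groups, each of total area at most $1$.

Consider a sphere of area greater than $1$. By uniformization, its metric is $\lambda^2|dz|^2$ on $\C\cup\{\infty\}$. Let $W$ be a Boolean combination of round discs, of area $a>1$, and let $\mu$ be the area measure restricted to $W$. Choose a closed Euclidean disc of least radius $r$ among those of $\mu$-measure at least $a/10$. Every disc of radius $r$ has measure at most $a/10$, and seven of them cover the concentric disc of radius $2r$. So every concentric circle of radius $t\in(r,2r)$ divides $W$ into two parts with areas between $a/10$ and $9a/10$. Let $\ell(t)$ be the length of its intersection with $W$. The Cauchy--Schwarz inequality gives $\int_r^{2r}\ell(t)^2dt\le4\pi ra$, so we can choose $t$ with $\ell(t)\le4\sqrt a$.

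Starting from the whole sphere, divide in this way until all parts have area at most $1$. The final parts have area at least $1/10$. The divided sets which contain a given point have areas greater than $1$, decreasing at each step by a factor of at most $9/10$. Thus the total length of the cuts, over all the spheres, is at most
\[
4\sum_W\operatorname{area}(W)^{1/2}=4\int\sum_{W\ni z}\operatorname{area}(W)^{-1/2}\,d\operatorname{area}(z)\le CA.
\]
The currents $R_i$ are the images of the final parts and of the groups of small spheres.
\end{proof}

\begin{prop}\label{prop:limit}
Let $\Sigma_k$ be integral $2$-cycles in $\R^4$, and let $N_k\ge1$. Suppose that $\bS(\Sigma_k)\le CN_k$ and that $N_k^{-1}\Sigma_k$ converges weakly to $Z$. If $X$ contains no graphs, then $Z(\chi_X\omega)=0$.
\end{prop}

\begin{proof}
By a diagonal argument we may assume that $\Sigma_k$ is a spherical cycle of area at most $CN_k$. Decompose it by Lemma \ref{lem:sep}, and fix $M>0$. The pieces with $\M(\pa R_i)>M$ have total mass at most $CN_k/M$. The others belong to the set $\mathcal K$ of locally integral currents $R$ with $\M(R)\le1$ and $\M(\pa R)\le M$. By the Federer--Fleming theorem, $\mathcal K$ is compact and metrizable for weak convergence.

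The measures $N_k^{-1}\sum_{R_i\in\mathcal K}\delta_{R_i}$ have bounded total mass, so a subsequence converges to a finite measure $\pi$ on $\mathcal K$. For every $\varphi\in C_c^\infty(\R^4)$ with $|\varphi|\le1$ we get
\[
\Big|Z(\varphi\omega)-\int_{\mathcal K}R(\varphi\omega)\,d\pi(R)\Big|\le\frac CM.
\]
Let $\varphi\to\chi_X$ pointwise. By dominated convergence and \eqref{eq:nograph}, $|Z(\chi_X\omega)|\le C/M$. As $M$ is arbitrary, the claim follows.
\end{proof}

\subsection{Branched cycles}

The following construction is modeled on Schioppa's normal currents with purely unrectifiable support \cite{Sch}. We give a direct proof of the properties we need.

\begin{prop}\label{prop:example}
There are integral $2$-cycles $\Sigma_k$ supported in $B_2\subset\R^4$, with $\M(\Sigma_k)\le6\cdot2^k$, and a compact set $X$ containing no graphs, such that every weak limit point $Z$ of $2^{-k}\Sigma_k$ satisfies $Z(\chi_X\omega)\ge1/2$.
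\end{prop}

\begin{proof}
\emph{Step 1: the cycles.} Let $I=[0,1]^2$, and let $\vartheta\in[0,2\pi)$ be the polar angle about its center. Let $b$ be the distance from the union of $\pa I$ and the center. Put $\gamma=be^{i\vartheta/2}$ on $I$, and extend $b$ and $\gamma$ periodically. The function $\gamma$ changes sign across the horizontal slits $\{\vartheta=0\}$. Elsewhere it is locally Lipschitz, with $|\nabla\gamma|\le2$. Define
\[
r_k=2^{-10k^2},\qquad\gamma_k(x)=\frac{r_k}{k}\,\gamma\Big(\frac x{r_k}\Big),\qquad m_k=\frac{2^{-k}r_k}{10k}.
\]
Then $|\nabla\gamma_k|\le2/k$ away from the slits, and
\begin{equation}\label{eq:scales}
\sum_{j>k}\sup|\gamma_j|\le r_{k+1},\qquad100\,k\,r_{k+1}\le m_k.
\end{equation}

Let $T_k$ be the sum of the oriented graphs over $I$ of the $2^k$ functions $w_s=\sum_{j\le k}s_j\gamma_j$, with $s\in\{\pm1\}^k$. These functions vanish on $\pa I$, and crossing a slit permutes them. Hence
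\[
\Sigma_k=T_k-2^k\cur{I\times\{0\}}
\]
is an integral cycle. The area element of the graph of $w_s$ is at most $1+|\nabla w_s|^2/2$, and
\[
\sum_s|\nabla w_s|^2=2^k\sum_{j\le k}|\nabla\gamma_j|^2\le7\cdot2^k.
\]
This gives the mass bound.

\emph{Step 2: the set $X$.} Let
\[
\Omega=\{x\in I:|\gamma_k(x)|\ge m_k\text{ for all }k\},\qquad
X=\Big\{\Big(x,\sum_{j\ge1}s_j\gamma_j(x)\Big):x\in\Omega,\ s_j=\pm1\Big\}.
\]
Both sets are compact. Since $|I\cap\{b<\kappa\}|\le5\kappa$ for $\kappa\le1/4$, we have $|\Omega|\ge1/2$. We show that $X$ contains no graphs.

Let $h$ be $L$-Lipschitz and let $A=\{x:(x,h(x))\in X\}$. Let $k$ be large in terms of $L$, and let $Q\subset I$ be a closed square of the grid of side $r_k$ which meets $A$. For $j<k$ the square $Q$ contains no center of the grid of side $r_j$, because it meets $\Omega$. So we can replace $\gamma_j$ on $Q$ by a $(2/j)$-Lipschitz branch of $\pm\gamma_j$.

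With these branches, the signs $s_1,\dots,s_{k-1}$ in the expansion of $h(x)$ are the same for all $x\in A\cap Q$. Indeed, if the signs at $x$ and $y$ first differed at an index $j<k$, then \eqref{eq:scales} would give
\[
2Lr_k\ge|h(x)-h(y)|\ge2m_j-3jr_k-2r_{j+1}\ge m_j\ge m_{k-1}\ge100(k-1)r_k,
\]
which is false for large $k$. On $Q$ we put
\[
\tilde h=h-\sum_{j<k}s_j\gamma_j,\qquad d=\dist(\tilde h,\{\gamma_k,-\gamma_k\}).
\]
Then $d\le r_{k+1}$ on $A\cap Q$, and $d$ has Lipschitz constant at most $L+\sum_{j\le k}2/j\le3\log k$.

Consider a circle concentric with $Q$, of radius $\varrho\in[r_k/8,r_k/4]$. On it $\gamma_k=(\varrho/k)e^{i\vartheta/2}$. The continuous function $\vartheta\mapsto\operatorname{Re}(\tilde he^{-i\vartheta/2})$ takes opposite values at $0$ and $2\pi$, so it vanishes at some point. At that point $d\ge r_k/(8k)$. Therefore the open disc of radius $\theta_kr_k$ around that point misses $A$, where $\theta_k=1/(50k\log k)$.

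Using circles whose radii differ by $2\theta_kr_k$, we find in $Q$ at least $1/(16\theta_k)$ disjoint discs of this kind. Since $r_{k+1}\le\theta_kr_k/10$, a fraction at least $c\theta_k$ of the subsquares of $Q$ of side $r_{k+1}$ miss $A$. So the union $A_k$ of the grid squares of side $r_k$ in $I$ which meet $A$ satisfies $|A_{k+1}|\le(1-c\theta_k)|A_k|$ for large $k$. As $\sum_k\theta_k=+\infty$, we conclude that $|A|=0$.

\emph{Step 3: the limit.} Write $Z=T-\cur{I\times\{0\}}$, where $T$ is a weak limit point of $2^{-k}T_k$. The measure $\varphi\mapsto T(\varphi\omega)$ is nonnegative, and it projects onto the Lebesgue measure on $I$. It is supported on the compact set of points $(x,\sum_js_j\gamma_j(x))$ with $x\in I$. Hence $T(\chi_X\omega)=|\Omega|\ge1/2$. The flat square does not contribute, by \eqref{eq:nograph}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC} ii)]
The integral $2$-cycles supported in $\overline{B_1}\subset\R^4$ form a complete metric group for the distance $\M(T-T')$, and the sublevel sets of $\bS$ are closed in it. Suppose that $\bS$ is finite on this group. By Baire's theorem and subadditivity, there are $\eta,K>0$ such that $\bS(T)\le K$ for all its elements with $\M(T)\le\eta$.

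Dilate the cycles $\Sigma_k$ of Proposition \ref{prop:example} by the factor $c\,2^{-k/2}$, with $c>0$ small. The dilated cycles lie in $B_1$ and have mass at most $\eta$. Hence $\bS(\Sigma_k)\le Kc^{-2}2^k$. Proposition \ref{prop:limit} then gives $Z(\chi_X\omega)=0$ for every weak limit point $Z$ of $2^{-k}\Sigma_k$, which contradicts Proposition \ref{prop:example}.
\end{proof}

\end{document}
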